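\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Entropy and Gaussian Fluctuations of Schur--Weyl Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimensions of the isotypic components of the $S_n$--module $(\mathbb C^N)^{\otimes n}$ define the Schur--Weyl measure on Young diagrams. Mkrtchyan proved Olshanski's conjecture that the logarithm of the measure of a random diagram, divided by $\sqrt n$, converges in probability when $\sqrt n/N$ tends to a positive constant $c\ne1$. We prove a central limit theorem for this logarithm, with explicit centering and variance, assuming only that $n$ and $N$ tend to infinity. The critical case $c=1$ and the Plancherel measure are included.
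\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mathbb Y^n_N$ be the set of Young diagrams with $n$ cells and at most $N$ rows. Under the action of $S_n$ on the tensor factors, $(\mathbb C^N)^{\otimes n}$ splits into isotypic components $E_\lambda$, $\lambda\in\mathbb Y_N^n$. The Schur--Weyl measure is
\begin{equation}\label{eq:SW}
\PP^n_N(\lambda)=\frac{\dim E_\lambda}{N^n}=\Pl^n(\lambda)\prod_{(i,j)\in\lambda}\Big(1+\frac{j-i}N\Big),
\qquad \Pl^n(\lambda)=\frac{(\dim\lambda)^2}{n!}.
\end{equation}
We write $\PP^n_\infty$ for the Plancherel measure $\Pl^n$. Our subject is the random variable $-\ln\PP^n_N(\lambda)$, whose mean is the entropy of $\PP^n_N$.

Two constants enter the result. Let $V$ be the even $2\pi$--periodic function given for $|\theta|\le\pi$ by
\[
V(\theta)=\frac\pi{|\theta|}+\sum_{m\ge1}\Big(\frac{\pi}{2\pi m+\theta}+\frac{\pi}{2\pi m-\theta}-\frac1m\Big).
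\]
It is positive and equals $\pi/|\theta|+O(\theta^2)$. For $c\ge0$ put
\begin{equation}\label{eq:H}
H_c=\frac4{\pi^2}\int_0^\pi V(\theta)\int_0^{\sin(\theta/2)}\sqrt{(1-c^2u^2)_+}\;du\,d\theta .
\end{equation}
For $0\le\phi\le\pi$ let $\mathcal D_\phi$ be the set of $(k,k',p)\in(\mathbb R/2\pi\Z)^3$ such that $k,k'$ lie in the arc $[-\phi,\phi]$, while $p$ and $k+k'-p$ do not. Put
\begin{gather}
v(\phi)=\frac1{(2\pi)^3}\int_{\mathcal D_\phi}\big(V(p-k)-V(p-k')\big)^2\,dk\,dk'\,dp,\label{eq:v}\\
\sigma_c^2=\int_{c-2}^{c+2}v(\phi_u)\,du,\qquad \phi_u=\arccos\frac{c+u}{2\sqrt{1+cu}} .\label{eq:sigma}
\end{gather}
Both $H_c$ and $\sigma_c$ are positive and continuous on $[0,\infty)$, and $H_c$ is strictly decreasing.

\begin{theorem}\label{thm:main}
Let $n\to\infty$ and $N\to\infty$ in an arbitrary way, the value $N=\infty$ being allowed, and put $c=\sqrt n/N$. If $\lambda$ has law $\PP^n_N$, then
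\begin{equation}\label{eq:main}
\frac{-\ln\PP^n_N(\lambda)-H_c\sqrt n+\frac12\ln n}{\sigma_c\,n^{1/4}}
\end{equation}
converges in distribution to a standard Gaussian variable. If $\ln n=O(\ln N)$, then all moments converge as well.
\end{theorem}

The ratio $c$ need not converge, and the term $\frac12\ln n$ matters only when $c$ is very large. The Markov inequality and the Borel--Cantelli lemma give the following consequence.

\begin{corollary}\label{cor:main}
Suppose $c=\sqrt n/N\to c_0\in[0,\infty)$. Then $\Var(\ln\dim E_\lambda)\sim\sigma_{c_0}^2\sqrt n$, where $\dim E_\lambda$ means $(\dim\lambda)^2$ if $N=\infty$. For all $\varepsilon,p>0$,
\[
\PP^n_N\Big\{\lambda:\Big|-\frac1{\sqrt n}\ln\PP^n_N(\lambda)-H_c\Big|>n^{-\frac14+\varepsilon}\Big\}=O(n^{-p}).
\]
Hence $-n^{-1/2}\ln\PP^n_N(\lambda)\to H_{c_0}$ almost surely, under any coupling of the measures $\PP^n_{N(n)}$.
\end{corollary}

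\subsection{Earlier work on the entropy}
Vershik and Kerov \cite{VK} conjectured an analogue of the Shannon--McMillan--Breiman theorem for the Plancherel measure, and Olshanski proposed its Schur--Weyl version. These conjectures led to the following law of large numbers.

\begin{theorem}[Bufetov \cite{Bu}, Mkrtchyan \cite{Mk2}]\label{thm:old}
If $N=\infty$, or if $\sqrt n/N\to c\in(0,1)\cup(1,\infty)$, then $-n^{-1/2}\ln\PP^n_N(\lambda)$ converges in probability to a positive constant.
\end{theorem}

The value $c=1$ is excluded in \cite{Mk2} because the fluctuations at the left edge of the diagram change their nature there; see \cite{BO}. Theorem \ref{thm:main} removes this restriction, identifies the constants as \eqref{eq:H}, and determines the size and the law of the error. For the Plancherel measure, Schachinger \cite{Sch} had already found an explicit series for the constant, together with further terms of the mean. In that case \eqref{eq:H} reads
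\[
H_0=\frac{16}{\pi^2}\sum_{k\ge1}\frac{\ln(2\pi k)}{4k^2-1}=1.877\ldots
\]

To our knowledge the central limit theorem is new even for the Plancherel measure. For that measure, Tolmachov \cite{Tol} proved a central limit theorem for certain local patterns, Fulman \cite{Fu} proved one for the sum of the hook lengths, and Aggarwal and Elboim \cite{AE} showed that the normalized logarithm of the maximal dimension converges. Continuous analogues of Theorem \ref{thm:main} are known for $\beta$--ensembles \cite{BMSS}, where the classical cases follow from the Selberg integral.

\subsection{Outline of the paper}
As in \cite{Bu,Mk2}, we poissonize and start from a variational formula, which we derive in Section \ref{sec:background}. It expresses $-\ln\PP$ as a quadratic form in the occupation variables of a determinantal process, plus smaller terms.

Section \ref{sec:local} contains a depoissonization lemma and estimates in the bulk and near the edges. The lemma is a variant of the one in \cite{BOO} whose hypothesis involves only real values of the parameter. Section \ref{sec:kernel} estimates the density and the covariance of the process in Fourier space. These estimates are uniform in $c$, so that $c=1$ needs no separate treatment. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, except for the cumulants of the quadratic form, which are estimated in Section \ref{sec:cumulants}.

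\section{Background}\label{sec:background}

\subsection{The Charlier ensemble}
For $\tau>0$ and finite $N$ put
\[
c=\frac\tau N,\quad a=\frac{\tau^2}N,\quad s=\sqrt a,\quad M=\min(\tau,N),\quad \ell=\max(1,c),\quad L=\ln(2N).
\]
Note that $\tau=M\ell$. Asymptotic statements about poissonized measures refer to the regime
\begin{equation}\label{eq:regime}
\tau,N\to\infty,\qquad \ln\tau\asymp\ln N ,
\end{equation}
in which $L\asymp\ln M$. Implicit constants may depend on the constants in \eqref{eq:regime} and on the order of a moment. They are absolute in Proposition \ref{prop:var}, Lemma \ref{lem:grad} and Section \ref{sec:kernel}, which do not assume \eqref{eq:regime}.

With $x_i=\lambda_i+N-i$, the formulas of Frobenius and Weyl give the poissonized measure as
\begin{equation}\label{eq:charlier}
\PP_{\tau,N}(\lambda)=e^{-\tau^2}\frac{\tau^{2|\lambda|}}{|\lambda|!}\PP_N^{|\lambda|}(\lambda)
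=e^{-\tau^2}a^{|\lambda|}\frac{\prod_{i<j}(x_i-x_j)^2}{\prod_ix_i!\,\prod_{k=0}^{N-1}k!}.
\end{equation}
This is the Charlier ensemble \cite{Joh}. The set $\{x_i\}$ is a determinantal process, and its kernel $K$ is the projection of $\ell^2(\Z_{\ge0})$ onto the first $N$ Charlier functions. Let $\eta_x$ be the indicator of $x\in\{x_i\}$, and put
\[
\rho_x=\E\eta_x=K_{xx},\qquad \xi=\eta-\rho,\qquad \bar K=1-K .
\]
The covariance matrix of $\eta$ is the entrywise product $\C=K\circ\bar K$. Sequences and the kernel $K$ are extended to $\Z$ by zero. We write $\hat f(\theta)=\sum f_xe^{i\theta x}$ and $f^\sharp(u)=f_{\lfloor u\rfloor}$.

We use the standard description of Charlier functions by displacement operators; see \cite{CG}. Let $Be_x=\sqrt x\,e_{x-1}$, $U_\theta e_x=e^{i\theta x}e_x$, and $D(w)=\exp(wB^*-\bar wB)$. Then $U_\theta D(w)U_{-\theta}=D(we^{i\theta})$, and $D(w)D(w')$ equals $D(w+w')$ up to a phase, which is trivial for real $w,w'$. The Charlier functions are the matrix elements $u_{xk}(s)=\langle e_x,D(s)e_k\rangle$, and
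\begin{equation}\label{eq:gen}
\sum_{x,k}u_{xk}(s)\frac{\alpha^x\beta^k}{\sqrt{x!\,k!}}=e^{-s^2/2+s\alpha-s\beta+\alpha\beta}.
\end{equation}
Thus $K=D(s)\Pi D(s)^*$, where $\Pi$ projects onto $e_0,\dots,e_{N-1}$. Equivalently, $K$ is the spectral projection onto $\{0,\dots,N-1\}$ of the operator $J=(B^*-s)(B-s)$, which has spectrum $\Z_{\ge0}$ and acts by
\begin{equation}\label{eq:J}
(Jf)_x=(x+a)f_x-\sqrt{ax}\,f_{x-1}-\sqrt{a(x+1)}\,f_{x+1}.
\end{equation}
Averaging the squared modulus of \eqref{eq:gen} over independent complex Gaussians $\alpha,\beta$ with variances $z,w$, and continuing analytically, gives
\begin{equation}\label{eq:mehler}
\sum_{x,k}u_{xk}(s)^2z^xw^k=\frac1{1-zw}\exp\Big(-\frac{a(1-z)(1-w)}{1-zw}\Big),\qquad |z|\le1,\ |w|<1 .
\end{equation}

\subsection{The limit density}
Let $\bar\rho(u)\,du$ be the image under $w\mapsto|w|^2$ of $\pi^{-1}$ times the area measure on the disc $|w-s|\le\sqrt N$. It has mass $N$ and first moment $N^2/2+aN$. On the \emph{band} $[u_-,u_+]$, where $u_\pm=N+a\pm2\tau$,
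\[
\bar\rho(u)=\frac1\pi\arccos\frac{u+a-N}{2\sqrt{au}},\qquad\text{that is,}\qquad \bar\rho(N+\tau u)=\frac{\phi_u}\pi .
\]
Off the band $\bar\rho=0$, except that $\bar\rho=1$ on $(0,u_-)$ when $c<1$. This is the density corresponding to Biane's limit shape \cite{Bi}. It is unimodal, and $\max\bar\rho\le1/\ell$.

Cutting the disc into concentric circles shows that $\bar\rho$ is the integral over $k\in[0,N]$ of the arcsine laws with center $k+a$ and radius $2\sqrt{ak}$. Therefore
\[
\int\frac{\bar\rho(u)\,du}{z-u}=\int_0^N\frac{dk}{\sqrt{(z-k-a)^2-4ak}}=\ln\frac{z+a-N-\sqrt{(z+a-N)^2-4az}}{2a}.
\]
It follows that, for a suitable constant, the function
\[
G(u)=-2\int\ln|u-t|\,\bar\rho(t)\,dt+u\ln\frac ua-u+\mathrm{const},\qquad u>0,
\]
vanishes on the band. On each side of the band it is monotone, with
\begin{equation}\label{eq:kappa}
|G'(u)|=2\kappa(u),\qquad\cosh\kappa(u)=\frac{|u+a-N|}{2\sqrt{au}} .
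\end{equation}
The function $\kappa$ increases as $u$ moves away from the band.

\subsection{A variational formula}
For a function on $\mathbb R$, respectively a sequence on $\Z$, put
\[
\Sigma(f)=-\iint\ln|u-t|f(u)f(t)\,du\,dt,\qquad T(f)=\frac12\sum_{x,y}\mathfrak e(x-y)(f_x-f_y)^2,
\]
where $\mathfrak e(k)=\mathbf 1_{k\ne0}\ln|k|-\int_0^1\int_0^1\ln|k+u-t|\,du\,dt$. If $\int f=0$, then $\Sigma(f)=\int_0^\infty|\hat f(\theta)|^2\,d\theta/\theta$. We have $0\le\mathfrak e(k)\lesssim(1+k^2)^{-1}$. Direct integration and Stirling's formula give
\begin{equation}\label{eq:stirling}
\ln x!-\int_x^{x+1}(u\ln u-u)\,du=\frac12\sum_{|k|\le x}\mathfrak e(k)=\frac12\ln2\pi+O\Big(\frac1{x+1}\Big).
\end{equation}
Hence, for rapidly decreasing real sequences,
\begin{equation}\label{eq:discrete}
\Sigma(f^\sharp)+T(f)=\ln(2\pi)\sum_xf_x^2-\sum_{x\ne y}\ln|x-y|\,f_xf_y .
\end{equation}
For integers $k\ge1$, the series for $V$ gives
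\[
\frac1{2\pi}\int_{-\pi}^\pi V(\theta)(1-\cos k\theta)\,d\theta=\lim_{m\to\infty}\Big(\int_0^{(2m+1)\pi}\frac{1-\cos k\theta}\theta\,d\theta-\sum_{j=1}^m\frac1j\Big)=\ln(2\pi k).
\]
Consequently, if $\sum f_x=0$, then
\begin{equation}\label{eq:Q}
\Sigma(f^\sharp)+T(f)=Q_V(f),\qquad\text{where}\quad Q_W(f):=\frac1{2\pi}\int_{-\pi}^\pi W(\theta)|\hat f(\theta)|^2\,d\theta .
\end{equation}

The next statement is a poissonized form of the formula of \cite{VK} and its extension in \cite{Mk1}.

\begin{proposition}\label{prop:var}
Put $X_\tau=-\ln\PP_{\tau,N}(\lambda)$ and $\Gamma=\int G\,(\eta^\sharp-\bar\rho)$. Uniformly in $\lambda$,
\[
X_\tau=\Sigma(\eta^\sharp-\bar\rho)+T(\eta)+\Gamma+O(L).
\]
\end{proposition}

\begin{proof}
Let $\mathcal E(f)=\Sigma(f)+\int(u\ln(u/a)-u)f(u)\,du$. We compare $\lambda$ with the empty diagram, for which $X_\tau=\tau^2$, $\eta^\sharp=\mathbf 1_{[0,N)}$ and $T(\eta)=O(L)$. Since $\sum\eta_x/(x+1)=O(L)$, formulas \eqref{eq:charlier}, \eqref{eq:stirling} and \eqref{eq:discrete} give
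\[
X_\tau=\tau^2+\mathcal E(\eta^\sharp)-\mathcal E(\mathbf 1_{[0,N)})+T(\eta)+O(L).
\]
Also $\mathcal E(\eta^\sharp)=\mathcal E(\bar\rho)+\Sigma(\eta^\sharp-\bar\rho)+\Gamma$. It remains to check that $\mathcal E(\mathbf 1_{[0,N)})-\mathcal E(\bar\rho)=aN$. Both sides vanish as $a\to0$, so we differentiate in $a$. The variation of $\bar\rho$ does not contribute, since it has mass zero and is supported where $G=0$. What is left is $a^{-1}\int u\,(\bar\rho-\mathbf 1_{[0,N)})\,du=N$.
\end{proof}

\section{Depoissonization and local statistics}\label{sec:local}

\subsection{Depoissonization}

\begin{lemma}\label{lem:depois}
Let $n,N\to\infty$ with $\ln n\asymp\ln N$. Let $F$ be a real polynomial of bounded degree in the variables $\eta_x$, and suppose that the absolute values of its coefficients sum to $n^{O(1)}$. If $|\E_{\tau,N}F|\le\varepsilon$ for all real $\tau$ with $|\tau-\sqrt n|\le\ln^2n$, then $|\E^n_NF|\lesssim\varepsilon+1/n$.
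\end{lemma}

\begin{proof}
The function $f(\tau)=\E_{\tau,N}F=e^{-\tau^2}\sum_k\tau^{2k}\,\E^k_NF/k!$ is entire. It is a linear combination of minors of bounded size of the kernel $\sum_{k<N}u_{xk}(s)u_{yk}(s)$, which is entire in $s=\tau/\sqrt N$. The identity $\sum_xu_{xk}(s)u_{xk}(s')=u_{kk}(s-s')$ extends to complex $s,s'$. With $s'=\bar s$ and $t=\Im s$, it gives by \eqref{eq:gen}
\[
\sum_x|u_{xk}(s)|^2=e^{2t^2}\sum_j\binom kj\frac{(4t^2)^j}{j!}\le e^{2t^2+4|t|\sqrt k}.
\]
Therefore, for some constant $C$ and all complex $\tau$,
\begin{equation}\label{eq:apriori}
|f(\tau)|\le n^C\exp\big(C|\Im\tau|+C|\Im\tau|^2/N\big).
\end{equation}

Consider $f(\tau)\exp\big(ib\tau-(\tau-\sqrt n)^2/\ln n\big)$ in the strip $0\le\Im\tau\le\ln n$, where $b$ is a large constant. It tends to zero at infinity. By the hypothesis and \eqref{eq:apriori}, it is at most $\varepsilon+1/n$ on both boundary lines. The maximum principle and reflection give
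\begin{equation}\label{eq:strip}
|f(\tau)|\le(\varepsilon+1/n)\exp\big(b|\Im\tau|+(\Re\tau-\sqrt n)^2/\ln n\big),\qquad|\Im\tau|\le\ln n .
\end{equation}
By Cauchy's formula, with $t=\sqrt n\sin(\theta/2)$,
\[
|\E^n_NF|\lesssim\sqrt n\int_{-\pi}^\pi e^{-2t^2}\,\big|f(\sqrt n\,e^{i\theta/2})\big|\,d\theta .
\]
Here $\Im\tau=t$ and $|\Re\tau-\sqrt n|\le|t|$. By \eqref{eq:strip} for $|t|\le\ln n$ and \eqref{eq:apriori} for $|t|>\ln n$, the integrand is $O((\varepsilon+1/n)e^{-t^2})$. Since $|t|\ge\sqrt n|\theta|/\pi$, the lemma follows.
\end{proof}

\subsection{Local statistics in the bulk}

\begin{lemma}\label{lem:grad}
We have $\rho_x\le8/\ell$. If $c\ge1$, then $\|K(e_x-e_y)\|\le4\sqrt{|x-y|}/c$ for $x,y\ge0$.
\end{lemma}

\begin{proof}
We may assume $c\ge1$. Let $f$ be a unit vector in the range of $K$. Then $\|(B-s)f\|$ and $\|(B^*-s)f\|$ are at most $\sqrt N$. As $x-a=J+s(B-s)+s(B^*-s)$, we get $\|(x-a)f\|\le3\tau$. Now
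\[
s(f_{x+1}-f_x)=((B-s)f)_x-(\sqrt{x+1}-s)f_{x+1},\qquad|\sqrt y-s|\le|y-a|/s .
\]
So the differences $f_{x+1}-f_x$, $x\ge0$, have $\ell^2$--norm at most $4\sqrt N/s=4/c$. Hence $|f_x|^2\le8/c$ and $|f_x-f_y|\le4\sqrt{|x-y|}/c$. Take the supremum over $f$.
\end{proof}

Let $K^\phi$ be the discrete sine kernel, that is, the projection of $\ell^2(\Z)$ onto the frequencies $[-\phi,\phi]$. The next proof follows the spectral method of \cite{BO}.

\begin{lemma}\label{lem:sine}
Fix $w\in(-2,2)$ and $R>0$. Put $x=\lfloor N+\tau(c+w)\rfloor$ and $\phi=\phi_{c+w}$. Then
\[
\max_{|y-x|\le R\ell}\sqrt\ell\,\|(K-K^\phi)e_y\|\to0 .
\]
\end{lemma}

\begin{proof}
We use a standard fact \cite[Section VIII.7]{RS}. Let $J_m$ and $J_\infty$ be self-adjoint. Suppose that every $f$ in a core of $J_\infty$ is the limit of vectors $f_m$ with $J_mf_m\to J_\infty f$. Then the spectral projections onto a half-line converge strongly, provided its endpoint is not an eigenvalue of $J_\infty$. When $J$ is placed in a larger Hilbert space, we let it be $2N$ on the orthogonal complement. By passing to subsequences we may assume that $c$ has a limit in $[0,\infty]$.

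Suppose the limit is finite. Shift the origin to $x$ and put $u=c+w$. By \eqref{eq:J}, the entries of $(J-N)/\tau$ converge to those of the convolution with symbol $\lim(c+u-2\sqrt{1+cu}\cos\theta)$, and $\lim(1+cu)>0$. Thus $K$ and $K^\phi$ have the same strong limit, which is the claim.

Suppose $c\to\infty$. Identify $e_y$ with the normalized indicator of $[(y-x)/c,(y-x+1)/c)$ in $L^2(\mathbb R)$. For $y=x+O(c)$ we have
\[
y+a-\sqrt{ay}-\sqrt{a(y+1)}=N(w^2/4+o(1)),\qquad\sqrt{ay}\sim Nc^2,\qquad\sqrt{a(y+1)}-\sqrt{ay}=O(1).
\]
So $J/N$, applied to the discretization of $f\in C_0^\infty(\mathbb R)$, tends to $w^2f/4-f''$. Hence $K$ converges strongly to the projection onto the frequencies $|k|\le\sqrt{1-w^2/4}$. So does $K^\phi$, because $c\phi\to\sqrt{1-w^2/4}$.

Finally, replace $\sqrt c\,e_y$ by its average over $\lceil\varepsilon c\rceil$ consecutive sites. These averages stay in a compact subset of $L^2(\mathbb R)$, on which $K-K^\phi\to0$ uniformly. The replacement changes the image under $K$ by $O(\sqrt\varepsilon)$, by Lemma \ref{lem:grad}. The same holds for $K^\phi$, since $\phi=O(1/c)$. Let $\varepsilon\to0$.
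\end{proof}

\subsection{Statistics near the edges}
Call a site $x\ge0$ \emph{exterior} if $x+1\notin[u_-,u_+]$. For such a site put $\zeta_x=1-\eta_x$ if $c<1$ and $x+1<u_-$, and put $\zeta_x=\eta_x$ otherwise.

\begin{lemma}\label{lem:edge}
We have $\sum_{x\text{ exterior}}\E\zeta_x\lesssim M^{1/3}$, and $\|\Gamma\|_p\lesssim LM^{1/3}$ for every $p$.
\end{lemma}

\begin{proof}
On a given side of the band let $P=K$ if $\zeta=\eta$, and $P=\bar K$ otherwise. Put $m_x=\|Pe_x\|$ for $x\ge0$ and $m_{-1}=0$, so that $\E\zeta_x=m_x^2$. Apply $P$ to
\[
(x+a-J)e_x=\sqrt{ax}\,e_{x-1}+\sqrt{a(x+1)}\,e_{x+1}.
\]
Since $J\le N-1$ on the range of $K$ and $J\ge N$ on its complement, exterior sites satisfy
\[
2\cosh\kappa(x+1)\;m_x\le m_{x-1}+m_{x+1}.
\]
The sequence $m$ is bounded and $\kappa$ increases away from the band. Comparison with a geometric sequence, by the maximum principle, gives $m_x\le e^{-\kappa(x+1)}m_{x'}$, where $x'$ is the neighbor of $x$ in the direction of the band. Iterating, and using \eqref{eq:kappa} and Lemma \ref{lem:grad}, we get
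\[
\E\zeta_x\le8\ell^{-1}e^{-|G(x+1)|}.
\]

If $u$ is at distance $d$ from the band, then $au\le(a+\tau)^2+ad\le\ell^2\tau(4\tau+d)$. Therefore
\[
\sinh^2\kappa(u)=\frac{d(d+4\tau)}{4au}\ge\frac d{4\ell^2\tau},\qquad|G(u)|\gtrsim\frac d\ell\min\Big(1,\sqrt{\frac d{\ell M}}\Big).
\]
Thus $\sum e^{-|G(x+1)|/2}\lesssim\ell M^{1/3}$, the sum being over exterior sites. This proves the first claim.

To the left of the band $\kappa(u)\lesssim L+|\ln u|$, so $G$ varies by $O(L)$ on a unit interval there. Hence $|\Gamma|\le CL+\sum g_x\zeta_x$, where $g_x=|G(x+1)|+CL$. For every $j\ge1$ we have $\sum g_x^j\,\E\zeta_x\lesssim L^jM^{1/3}$. For distinct sites on the same side of the band, $\E\prod\zeta_x\le\prod\E\zeta_x$, by Hadamard's inequality for $K$ or $\bar K$. Expanding the $p$-th power on each side proves the second claim.
\end{proof}

\section{Estimates of the correlation kernel}\label{sec:kernel}
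In this section $\tau\ge1$ and $N\ge1$ are arbitrary.

\subsection{The density}
Let $\delta(\theta)=\int e^{i\theta u}(\rho^\sharp-\bar\rho)(u)\,du$.

\begin{lemma}\label{lem:fourier}
For all $\theta>0$ we have $|(e^{i\theta}-1)\hat\rho(\theta)|\lesssim L/\ell$ and $|\delta(\theta)|\lesssim L/(\ell\theta)$. Moreover,
\begin{equation}\label{eq:low}
|\delta(\theta)|\lesssim\min(1,\sqrt{\tau\theta})\qquad\text{if }\ell\theta\le M^{-1/5}.
\end{equation}
\end{lemma}

\begin{proof}
Put $g=(e^{i\theta}-1)\hat\rho(\theta)$ and $\bar g=i\theta\int e^{i\theta u}\bar\rho(u)\,du$, so that $i\theta\delta=g-\bar g$. By periodicity and symmetry it suffices to bound $g$ for $0<\theta\le\pi$. In \eqref{eq:mehler} set $z=e^{i\theta}$ and $w=e^{i(\alpha-\theta)}$, and extract the sum of the coefficients of $w^k$, $k<N$. For any $\beta>0$ this gives
\[
g=\frac1{2\pi i}\int_{-\pi+i\beta}^{\pi+i\beta}e^{i\Phi}\,r\,d\alpha,
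\]
where
\[
\Phi=-N(\alpha-\theta)+2a\,\frac{\sin\frac\theta2\sin\frac{\alpha-\theta}2}{\sin\frac\alpha2},\qquad
r=\frac12\Big(\cot\frac{\alpha-\theta}2-\cot\frac\alpha2\Big)=\frac{\sin\frac\theta2}{2\sin\frac\alpha2\sin\frac{\alpha-\theta}2}.
\]
Take $\beta=1/N$. Then
\[
\Im\Phi=-1+\frac{2a\sin^2(\theta/2)\sinh\beta}{\cosh\beta-\cos\Re\alpha}\ge-1+\frac{2c^2\theta^2}{\pi^2|\alpha|^2},
\]
so $|e^{i\Phi}|\lesssim\min(1,|\alpha|/(c\theta))$. Using the first form of $r$ for $c\le1$ and the second for $c\ge1$, we get $|g|\lesssim L/\ell$. Also $|\bar g|\le2\max\bar\rho\le2/\ell$, by unimodality. This proves the first two bounds.

Now let $\ell\theta\le M^{-1/5}$; in particular $\theta\le1$. The integrand is periodic and decays as $\Im\alpha\to-\infty$. So the segment may be replaced by the clockwise circle $|\alpha|=3$. On the same circle,
\[
\bar g=\frac1{2\pi i}\oint e^{i\bar\Phi}\,\bar r\,d\alpha,\qquad\bar\Phi=-N(\alpha-\theta)+\frac{a\theta(\alpha-\theta)}\alpha,\qquad\bar r=\frac1{\alpha-\theta}-\frac1\alpha .
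\]
Indeed, the arcsine law with center $k+a$ and radius $2\sqrt{ak}$ has Fourier transform $e^{i\theta(k+a)}J_0(2\theta\sqrt{ak})$. The Bessel function here is the constant term in $\alpha$ of $\exp(-ik\alpha-ia\theta^2/\alpha)$. Integrating over $k\in[0,N]$ gives the formula, since the term from $k=0$ is $O(\alpha^{-2})$ at infinity and drops out.

Both integrands have residue $1$ at $\alpha=\theta$. We may therefore integrate their difference over the curve $\alpha=c\theta e^{i\varphi-\sin\varphi}$, $\varphi\in\mathbb R/2\pi\Z$. On this curve
\[
\Im\bar\Phi=2\tau\theta\sin\varphi\,\sinh(\sin\varphi)\ge2\tau\theta\sin^2\varphi,\qquad|r-\bar r|\lesssim\theta .
\]
The ratio of the terms containing $a$ in $\Phi$ and $\bar\Phi$ is analytic for $|\alpha|<4$, $|\theta|<2$. It equals $1$ when $\theta=0$ and when $\alpha=\theta$. Hence
\[
\Phi-\bar\Phi=a\theta^2(\alpha-\theta)^2h(\alpha,\theta)/\alpha,
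\]
with $h$ analytic and real for real arguments. On the curve this is $O(\tau\theta|\alpha-\theta|^2)$. Its derivative in $\varphi$ is $O(\tau\theta(\ell\theta)^2)$, and it is real when $\sin\varphi=0$. Thus
\[
|\Im(\Phi-\bar\Phi)|\le C\tau\theta(\ell\theta)^2|\sin\varphi|\le\tau\theta\sin^2\varphi+C'M(\ell\theta)^5\le\tau\theta\sin^2\varphi+C'.
\]
It follows that $|e^{i\Phi}|\lesssim1$ and
\[
|e^{i\Phi}-e^{i\bar\Phi}|\lesssim e^{-\tau\theta\sin^2\varphi}\min(1,|\Phi-\bar\Phi|)\lesssim e^{-\tau\theta\sin^2\varphi}\sqrt{\tau\theta}\,|\alpha-\theta| .
\]
Since $|\bar r\,d\alpha|\lesssim\theta\,d\varphi/|\alpha-\theta|$ and the curve has length $O(c\theta)$,
\[
|g-\bar g|\lesssim\theta\sqrt{\tau\theta}\int_0^{2\pi}e^{-\tau\theta\sin^2\varphi}\,d\varphi+c\theta^2\lesssim\theta\min(1,\sqrt{\tau\theta}).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:mean}
Put $\M=\Sigma(\rho^\sharp-\bar\rho)+T(\rho)$. Then
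\[
\M\lesssim M^{2/5}L^3,\qquad\Big|\sum_{x\ge N}\rho_x-\int_N^\infty\bar\rho\,\Big|\lesssim M^{1/5}L .
\]
\end{corollary}

\begin{proof}
We have $\Sigma(\rho^\sharp-\bar\rho)=\int_0^\infty|\delta|^2\,d\theta/\theta$. By Fourier inversion, the second quantity is at most $\int_0^\infty|\delta|\,d\theta/\theta$. Split both integrals at $\ell\theta=M^{-1/5}$ and use Lemma \ref{lem:fourier}. Finally, $\sum_k\mathfrak e(k)(1-\cos k\theta)\lesssim|\theta|$, so
\[
T(\rho)\lesssim\int_0^\pi\theta\min(N,L/\theta)^2\,d\theta\lesssim L^3.\qedhere
\]
\end{proof}

\subsection{The covariance}
Put $S(\theta)=\E|\hat\xi(\theta)|^2=\|\bar KU_\theta K\|_{\HS}^2$. Then $N-S(\theta)=\|KU_\theta K\|_{\HS}^2$.

\begin{lemma}\label{lem:S}
For $0<\theta\le\pi$ we have $S(\theta)\le\min(\tau\theta,N)$ and $N-S(\theta)\lesssim N/(c\theta)$. Moreover,
\[
\Big|S(\theta)-\frac{4\tau}\pi\int_0^{\sin(\theta/2)}\sqrt{(1-c^2u^2)_+}\,du\Big|\lesssim\min(\tau\theta,M^{1/5}L).
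\]
\end{lemma}

\begin{proof}
Let primes denote quantities with $\tau$ replaced by $\tau'=2\tau\sin(\theta/2)$. The rules for displacement operators and the identity $|se^{i\theta}-s|=s'$ give
\[
S(\theta)=\|(1-\Pi)D(s')\Pi\|_{\HS}^2=\sum_{x\ge N}\rho'_x .
\]
This is the expected length of the diagonal of $\lambda$ under $\PP_{\tau',N}$. It is at most $N$, and at most $\E'\sqrt{|\lambda|}\le\tau'$. Also $N-S=\sum_{x<N}\rho'_x\le8N/c'$, by Lemma \ref{lem:grad}.

Next, $\pi\int_N^\infty\bar\rho'$ is the area of the part of a disc of radius $\sqrt N$ which lies outside its translate by $s'$. This area is $\int_0^{s'}\sqrt{(4N-b^2)_+}\,db$. So $\int_N^\infty\bar\rho'$ is the term subtracted in the statement, and it is at most $\tau\theta$. This gives the bound $O(\tau\theta)$, which suffices if $\tau'<1$. If $\tau'\ge1$, apply Corollary \ref{cor:mean} as well.
\end{proof}

The next proof uses only the Christoffel--Darboux formula, in the spirit of \cite{BD}.

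\begin{lemma}\label{lem:band}
If $f\in\ell^2(\Z)$ and $\hat f$ is supported in $[-\vartheta,\vartheta]$, then $\langle f,\C f\rangle\lesssim\min(\vartheta,1/\ell)\|f\|^2$.
\end{lemma}

\begin{proof}
The bound with $1/\ell$ follows from $\C\le\operatorname{diag}(\rho)$ and Lemma \ref{lem:grad}. Put $r=1/\vartheta$. The commutator of $K$ with multiplication by $x$ has rank at most $2$. Hence its commutator with $h(x)=r/(x-u-ir)$, for real $u$, has rank at most $2$ and norm at most $2$. So $\sum_{x,y}|h(x)-h(y)|^2K_{xy}^2\le8$. For $|x-u|\le r$ we have $|h(x)-h(y)|\gtrsim\min(1,|x-y|/r)$. Thus every interval $I$ of length $r$ satisfies
\[
\sum_{x\in I}\sum_y\min(1,|x-y|/r)^2K_{xy}^2\lesssim1 .
\]
Extend $f$ to $\mathbb R$ by its Fourier integral, and partition $\mathbb R$ into such intervals. Treating $|x-y|\le r$ and $|x-y|>r$ separately, we obtain
\begin{align*}
\langle f,\C f\rangle=\frac12\sum_{x,y}|f_x-f_y|^2K_{xy}^2&\lesssim\sum_I\Big(\sup_I|f|^2+r^2\sup_I|f'|^2\Big)\\
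&\lesssim\frac1r\int\big(|f|^2+r^2|f'|^2+r^4|f''|^2\big)\lesssim\frac{\|f\|^2}r.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $v_W(\phi)$ denote \eqref{eq:v} with an even function $W$ in place of $V$. Then $\sqrt{v_W(\phi)}$ is a seminorm in $W$. If $\theta=p-k$ is fixed in $\mathcal D_\phi$, each of $k,k'$ ranges over a set of measure at most $\min(|\theta|,2\phi)$. Hence
\begin{equation}\label{eq:vW}
v_W(\phi)\lesssim\int_0^\pi W(\theta)^2\min(\theta,\phi)^2\,d\theta .
\end{equation}

\begin{lemma}\label{lem:const}
The function $\max(1,c)\,\sigma_c^2$ extends to a positive continuous function on $[0,\infty]$. The function $\tau\mapsto\tau H_{\tau/N}$ has Lipschitz constant at most $H_0$. We have $H_c=H_0+O(c^2)$, and there is a constant $h_\infty$ such that $cH_c=\ln c+h_\infty+O(c^{-2})$ as $c\to\infty$.
\end{lemma}

\begin{proof}
The estimate behind \eqref{eq:vW} gives uniform integrability at the singularities of $V$, so $v$ is continuous. It is positive on $(0,\pi)$, since $\mathcal D_\phi$ has positive measure and the level sets of $V$ have measure zero. Rescaling by $\phi$ and using dominated convergence, we see that $v(\phi)\sim\varkappa\phi/\pi$ as $\phi\to0$, with $0<\varkappa<\infty$. For $c\ge1$ we have $\max\phi_u\le\pi/c$ and $\int\phi_u\,du=\pi/c$. So $c\sigma_c^2\to\varkappa$.

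The next two claims are immediate from \eqref{eq:H}. For the last one, write for $c\ge2$
\[
cH_c=\frac4\pi\int_0^1\sqrt{1-u^2}\,\Big(\frac1\pi\int_{2\arcsin(u/c)}^\pi V(\theta)\,d\theta\Big)\,du .
\]
The expression in parentheses is $\ln(c/u)+\mathrm{const}+O(c^{-2})$.
\end{proof}

\subsection{The poissonized measures}
Put $\theta_0=(N+\tau)^{-2}$ and $V_0=V\mathbf 1_{|\theta|>\theta_0}$. We divide $\theta_0<|\theta|\le\pi$ into $O(L)$ dyadic \emph{shells}, on each of which $|\theta|\asymp\vartheta$ for some $\vartheta$. The following proposition is proved in Section \ref{sec:cumulants}.

\begin{proposition}[The cumulant estimate]\label{prop:cum}
Assume \eqref{eq:regime}.
\begin{enumerate}
\item[(a)] For bounded real $f$, $\|\sum f_x\xi_x\|_p\lesssim\|\sum f_x\xi_x\|_2+\sup|f|$.
\item[(b)] For $p\ge3$, the $p$-th cumulant of $Q_{V_0}(\xi)$ is $O(LM^{(p-1)/2})$.
\item[(c)] $\Var Q_{V_0}(\xi)=\tau\sigma_c^2+o(M)$.
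\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:pois}
Under \eqref{eq:regime}, all moments of $(X_\tau-\tau H_c)/(\sigma_c\sqrt\tau)$ converge to the standard Gaussian moments.
\end{proposition}

\begin{proof}
Substitute $\eta=\xi+\rho$ into Proposition \ref{prop:var}. By \eqref{eq:Q},
\[
X_\tau=Q_{V_0}(\xi)+Q_{V-V_0}(\xi)+\Xi(\xi)+\M+\Gamma+O(L),
\]
where $\Xi$ is the linear functional given by the cross terms. Since $\hat\xi(0)=0$, we have $|\hat\xi(\theta)|\le|\theta|(|\lambda|+\tau^2+N^2)$. Hence $\|Q_{V-V_0}(\xi)\|_p=O(1)$. By Lemma \ref{lem:S} and \eqref{eq:H},
\[
\E Q_V(\xi)=\frac1\pi\int_0^\pi V(\theta)S(\theta)\,d\theta=\tau H_c+O(M^{1/5}L^2).
\]

The Cauchy--Schwarz inequality gives $\Xi(f)^2\le4\M Q_V(f)$ whenever $\sum f_x=0$. So $\Xi(f)=\frac1{2\pi}\Re\int Vb\hat f$ for a function $b$ with $\int V|b|^2\lesssim\M$. The part $|\theta|\le\theta_0$ of $\Xi(\xi)$ is $O(\sqrt{\M Q_{V-V_0}(\xi)})$. A shell contributes $\sum f_x\xi_x$, where $\hat f$ is supported in the shell, $\|f\|^2\lesssim\M/\vartheta$ and $\sup|f|\lesssim\sqrt\M$. By Lemma \ref{lem:band} and Proposition \ref{prop:cum}(a), its $L^p$--norm is $O(\sqrt\M)$. Thus $\|\Xi(\xi)\|_p\lesssim L\sqrt\M$.

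Adding Lemma \ref{lem:edge} and Corollary \ref{cor:mean}, we obtain
\[
\big\|X_\tau-\tau H_c-\big(Q_{V_0}(\xi)-\E Q_{V_0}(\xi)\big)\big\|_p\lesssim M^{2/5}L^3=o(\sqrt M).
\]
Since $\tau\sigma_c^2\asymp M$ by Lemma \ref{lem:const}, parts (b) and (c) of Proposition \ref{prop:cum} finish the proof.
\end{proof}

\subsection{The measures $\PP^n_N$}
From here to the end of the section, $c=\sqrt n/N$. By passing to subsequences, it suffices to treat three cases.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Case 1: $\ln n\asymp\ln N$.} For $|\tau-\sqrt n|\le\ln^2n$, formula \eqref{eq:charlier} gives
\[
X_{\sqrt n}-X_\tau=2(|\lambda|-\tau^2)\ln(\tau/\sqrt n)+O(\ln^4n).
\]
Under $\PP_{\tau,N}$ this is $O(\ln^4n)$ in every $L^p$. By Lemma \ref{lem:const}, $\tau H_{\tau/N}=\sqrt nH_c+O(\ln^2n)$ and $\tau\sigma^2_{\tau/N}\sim\sqrt n\,\sigma_c^2$.

By \eqref{eq:charlier}, $X_{\sqrt n}$ is a quadratic expression in the $\eta_x$. Let $X'$ be obtained from it by setting $\eta_x=0$ for $x\ge N+2n$. Then $X'=X_{\sqrt n}$ unless $|\lambda|>2n$. This event has exponentially small probability, and both variables are bounded by a power of $n+|\lambda|$.

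Let $\mu_p$ be the $p$-th Gaussian moment and put
\[
F=\Big(\frac{X'-\sqrt nH_c}{\sigma_cn^{1/4}}\Big)^p-\mu_p .
\]
Proposition \ref{prop:pois} applies to every sequence of values of $\tau$ in the above window. So $\E_{\tau,N}F\to0$ uniformly in the window, and Lemma \ref{lem:depois} gives $\E^n_NF\to0$. On $\mathbb Y^n_N$ we have $X'=-\ln\PP^n_N(\lambda)+\frac12\ln n+O(1)$. Hence all moments of \eqref{eq:main} converge, and so does its distribution.

\emph{Case 2: $n^3<N\le\infty$.} By \eqref{eq:SW}, $\PP^n_N(\lambda)/\PP^n_{n^3}(\lambda)=1+O(1/n)$ uniformly in $\lambda$. By Lemma \ref{lem:const}, replacing $N$ by $n^3$ changes the centering by $o(1)$ and the scale by a factor $1+o(1)$. So Case 1 gives convergence of all moments.

\emph{Case 3: $n\ge N^{20}$.} Only convergence in distribution remains to be shown. We prove that the law of \eqref{eq:main} is asymptotically independent of $n$. Put $m=\binom N2$, $b=(n+m)/N$ and $y_i=(x_i-b)/\sqrt b$. The vector $y$ lies in a translate of a lattice in the hyperplane $\sum y_i=0$. This lattice has a fundamental cell of volume $\omega=\sqrt N\,b^{-(N-1)/2}$ and diameter $O(N^{-8})$. We have
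\[
\PP^n_N(\lambda)=\frac{n!\,N^m}{(n+m)!}\cdot\frac{(n+m)!}{N^{n+m}\prod x_i!}\cdot\frac{\prod_{i<j}(x_i-x_j)^2}{\prod_{k<N}k!}.
\]
Uniformly for $\max|y_i|\le2N$, Stirling's formula gives
\[
\PP^n_N(\lambda)=(1+o(1))\,\omega\,p_N(y),\qquad p_N(y)=\frac{e^{-|y|^2/2}\prod_{i<j}(y_i-y_j)^2}{(2\pi)^{(N-1)/2}\prod_{k<N}k!}.
\]
Here $p_N$ is the density of the ordered eigenvalues $\mathbf y$ of the traceless GUE.

With probability $1-o(1)$, all $|\mathbf y_i|$ are at most $N$ and all gaps are at least $N^{-3}$. For the gaps, note that the one-point function of the GUE is $O(N)$, since Hermite functions are uniformly bounded. So the expected number of pairs closer than $N^{-3}$ is $O(1/N)$. On any cell which meets this event, $|\nabla\ln p_N|=O(N^5)$, and $p_N$ is constant up to a factor $1+o(1)$. We can therefore couple $\lambda$ with $\mathbf y$ so that, with probability $1-o(1)$,
\[
-\ln\PP^n_N(\lambda)=-\ln p_N(\mathbf y)+\frac{N-1}2\ln n-\frac N2\ln N+o(1).
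\]
By Lemma \ref{lem:const},
\[
H_c\sqrt n-\frac12\ln n=\frac{N-1}2\ln n-N\ln N+Nh_\infty+o(1),\qquad\sigma_c^2\sqrt n\sim\varkappa N .
\]
So, up to errors which vanish in probability and a factor $1+o(1)$, the variable \eqref{eq:main} is one whose law depends only on $N$. That law tends to the standard Gaussian law, by Case 1 applied with $n=N^{20}$.
\end{proof}

\section{The cumulant estimate}\label{sec:cumulants}
This section proves Proposition \ref{prop:cum}. Let $W$ be even, with $0\le W\le V_0$, and let $A\ge0$ be the convolution with symbol $W$. Then $Q_W(\xi)=\sum A_{xy}\xi_x\xi_y$.

\begin{lemma}\label{lem:norms}
The quantities $\sup|A_{xy}|$, $\|A\circ K\|$, $\|A\circ\bar K\|$, $\|\C^{1/2}A\C^{1/2}\|$ and $\sup_x\|\C^{1/2}Ae_x\|$ are $O(L)$. If $R\ge1$ and $W(\theta)=0$ for $R^{-1}<\ell|\theta|<R$, then
\begin{equation}\label{eq:HS}
\|\C^{1/2}A\C^{1/2}\|_{\HS}+\|\bar K(A\circ K)K\|_{\HS}\lesssim\sqrt{M/R}.
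\end{equation}
In particular \eqref{eq:HS} always holds with $R=1$.
\end{lemma}

\begin{proof}
We have $A\circ K=\frac1{2\pi}\int WU_\theta KU_{-\theta}\,d\theta$, similarly for $\bar K$, and $\int W\lesssim L$. This gives the first three bounds.

Suppose $W$ is supported in one shell, so that $W\lesssim1/\vartheta$. Lemmas \ref{lem:band} and \ref{lem:S} give
\[
\|\C^{1/2}A\C^{1/2}\|\lesssim\min\Big(1,\frac1{\ell\vartheta}\Big),\qquad\tr(A\C)=\frac1{2\pi}\int WS\lesssim M\min(1,\ell\vartheta).
\]
The product of these bounds controls $\|\C^{1/2}A\C^{1/2}\|_{\HS}^2$. Also $\|\bar KU_\theta KU_{-\theta}K\|_{\HS}^2\le\min(S,N-S)$. By Lemma \ref{lem:S}, both norms in \eqref{eq:HS} are therefore at most a constant times $\sqrt{M\min(\ell\vartheta,1/(\ell\vartheta))}$.

Summing over the shells proves \eqref{eq:HS} and the fourth bound. The fifth follows from $\|\C^{1/2}Ae_x\|^2\le\|\C^{1/2}A\C^{1/2}\|\,A_{xx}$.
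\end{proof}

\subsection{Higher cumulants}
For arbitrary sites $x_1,\dots,x_m$, repetitions allowed, we have Wick's formula
\begin{equation}\label{eq:wick}
\E\prod_{j=1}^m\xi_{x_j}=\sum_\pi\sgn(\pi)\prod_{j<\pi(j)}K_{x_jx_{\pi(j)}}\prod_{j>\pi(j)}\big(-\bar K_{x_jx_{\pi(j)}}\big),
\end{equation}
where $\pi$ runs over permutations without fixed points. Indeed,
\[
\E\prod_j\eta_{x_j}=\det\big[K_{x_ix_j}-\mathbf 1_{i>j}\mathbf 1_{x_i=x_j}\big].
\]
For distinct sites this is the determinantal property. A repeated site is removed by subtracting the rows of two consecutive occurrences. Centering the variables deletes the diagonal. The sums below converge absolutely, since the Charlier functions decay rapidly and every cycle of $\pi$ contains a factor $K$.

\begin{proof}[Proof of Proposition \ref{prop:cum}(a)]
By \eqref{eq:wick}, the $m$-th cumulant of $\sum f_x\xi_x$, $m\ge2$, is a signed sum of traces $\tr(P_1fP_2f\cdots P_mf)$, in which the $P_j\in\{K,\bar K\}$ are not all equal. Such a trace contains both $Kf\bar K$ and $\bar KfK$. Each has Hilbert--Schmidt norm $\|\sum f_x\xi_x\|_2$, and the remaining factors have norm at most $\sup|f|$. Passing from cumulants to moments gives (a).
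\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cum}(b)]
We bound graph sums by products of operator norms; compare \cite{MS}. Group the \emph{points} $1,\dots,2p$ into $p$ \emph{vertices} $\{2i-1,2i\}$, and draw an edge from $j$ to $\pi(j)$. The $p$-th cumulant of $Q_W(\xi)$ is a sum over those $\pi$ in \eqref{eq:wick}, with $m=2p$, for which the graph on the vertices is connected. Each vertex carries the weight $A_{x_{2i-1}x_{2i}}$, and the sites are summed over.

Every edge carries a projection $P\in\{K,\bar K\}$. If the edge joins different vertices, write $P=P\cdot P$ and give one factor to each end. A vertex with no internal edge then becomes a tensor
\[
\sum_{x,y}A_{xy}\,P_1e_x\otimes P_2e_x\otimes P_3e_y\otimes P_4e_y .
\]
By connectedness, any other vertex has exactly one internal edge. It becomes a matrix $P_1(A\circ P)P_2$. Up to sign, the term of $\pi$ is the contraction of these tensors along the edges.

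Order the vertices in any way. Regard each tensor as an operator from the edges joining it to earlier vertices to the edges joining it to later ones. The contraction is the composition of these operators, tensored with identities. So it is bounded by the product of their norms. Call a vertex \emph{extreme} if its neighbors are all earlier or all later.

A \emph{pair} means the two edges at a point of a vertex with no internal edge, or the two external edges of a vertex with an internal edge. A pair \emph{turns} if its edges both lead to earlier vertices or both to later ones. Assume that
\begin{equation}\label{eq:turn}
\text{the two edges of every turning pair carry different projections.}
\end{equation}
The map $\iota e_x=Ke_x\otimes\bar Ke_x$ satisfies $\iota^*\iota=\C$. Up to adjoints and composition with projections, a vertex with no internal edge is therefore one of the following:
\begin{itemize}
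\item the map $e_x\otimes e_y\mapsto A_{xy}\,e_x\otimes e_y$, if neither pair turns;
\item the map $e_x\mapsto e_x\otimes\iota Ae_x$, if one pair turns;
\item the map $\iota A\iota^*$, if the pairs turn in opposite directions;
\item a vector of norm $\|\C^{1/2}A\C^{1/2}\|_{\HS}$, if the vertex is extreme.
\end{itemize}
A vertex with an internal edge has norm at most $\|A\circ P\|$ if it is not extreme. If it is extreme, it is a vector of norm $\|\bar K(A\circ K)K\|_{\HS}$, because $A\circ K+A\circ\bar K$ is a scalar. By Lemma \ref{lem:norms}, extreme vertices have norm $O(\sqrt M)$, and all others have norm $O(L)$.

In the natural order \eqref{eq:turn} holds by \eqref{eq:wick}, since a pair consists of one incoming and one outgoing edge. If some vertex is not extreme in this order, the term of $\pi$ is $O(LM^{(p-1)/2})$. Otherwise every pair turns, so every pair carries different projections, and \eqref{eq:turn} holds in every order. As $p\ge3$ and the graph is connected, some vertex has two distinct neighbors. Choose an order which puts it between them. It is then not extreme, and we get the same bound.
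\end{proof}

For $p=2$ both vertices are extreme. So the same argument shows that, under the hypothesis of \eqref{eq:HS},
\begin{equation}\label{eq:tail}
\Var Q_W(\xi)\lesssim M/R .
\end{equation}

\subsection{The variance}

\begin{proof}[Proof of Proposition \ref{prop:cum}(c)]
Fix $R\ge1$. Take a smooth even function $0\le\chi\le1$ which equals $1$ for $R^{-1}\le|t|\le R$ and vanishes near $0$ and near infinity. Put $W(\theta)=V(\theta)\chi(\ell\theta)$ for $|\theta|\le\pi$. For large $N$ we have $W\le V_0$. By \eqref{eq:tail}, \eqref{eq:vW} and the bound $\phi_u\le\pi/\ell$,
\[
\Var Q_{V_0-W}(\xi)\lesssim M/R,\qquad\tau\int_{c-2}^{c+2}v_{V-W}(\phi_u)\,du\lesssim M/R .
\]
Since $R$ is arbitrary, the triangle inequality reduces (c) to
\begin{equation}\label{eq:goal}
\Var Q_W(\xi)=\tau\int_{c-2}^{c+2}v_W(\phi_u)\,du+o(M).
\end{equation}
Constants may now depend on $\chi$. We have $\|A\circ K\|\lesssim\int W\lesssim1$. Two integrations by parts give $|A_{xy}|\lesssim(1+|x-y|/\ell)^{-2}$.

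Eight permutations contribute to the variance: two products of transpositions, two $4$-cycles without internal edges, and four $4$-cycles with internal edges. Each of the last four gives $\|\bar K(A\circ K)K\|_{\HS}^2=\frac12\|[K,A\circ K]\|^2_{\HS}$. Put $\beta_{xy}=Ke_x\circ\bar Ke_y$. Then $\Var Q_W(\xi)=\sum_{x\ge0}q_x(K)$, where
\[
q_x(K)=2\sum_yA_{xy}\big(\langle\beta_{xx},A\beta_{yy}\rangle-\langle\beta_{xy},A\beta_{yx}\rangle\big)+2\big\|[K,A\circ K]e_x\big\|^2 .
\]
Since $\beta_{xy}=K_{xy}e_y-Ke_x\circ Ke_y$, we have $\|\beta_{xy}\|_{\ell^1}\le2\sqrt{\rho_x\rho_y}$. With Lemma \ref{lem:grad} this gives $|q_x|\lesssim\rho_x\lesssim1/\ell$. The expression $q_x$ is unchanged when $K$ and $\bar K$ are exchanged, so $|q_x|\lesssim1-\rho_x$ if $\ell=1$. By Lemma \ref{lem:edge}, the exterior sites contribute $O(M^{1/3})$ in total.

Let $x$ and $\phi$ be as in Lemma \ref{lem:sine}. We claim that $q_x(K)-q_x(K^\phi)=o(1/\ell)$. For $|y-x|=O(\ell)$, that lemma shows that the vectors $\beta$ in $q_x$ change by $o(1/\ell)$ in $\ell^1$ when $K$ is replaced by $K^\phi$. The decay of $A$ controls the other $y$, so the first term of $q_x$ changes by $o(1/\ell)$. In the same way,
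\[
K(A\circ K)e_x=\sum_yA_{xy}K_{xy}\,Ke_y
\]
changes by $o(\ell^{-1/2})$ in norm. In $(A\circ K)Ke_x$, replace $Ke_x$ by the restriction of $K^\phi e_x$ to $|y-x|\le R'\ell$. The error is $o(\ell^{-1/2})+O((R'\ell)^{-1/2})$. The restricted vector has $\ell^1$--norm $O(R')$, and on its support
\[
\|(A\circ(K-K^\phi))e_y\|\lesssim\|(K-K^\phi)e_y\|=o(\ell^{-1/2}).
\]
Letting $R'\to\infty$ proves the claim.

For $K^\phi$ the commutator vanishes, since convolutions commute. Writing $K^\phi$ and $1-K^\phi$ as Fourier integrals, and then symmetrizing in $k,k'$, we get
\[
q_x(K^\phi)=\frac2{(2\pi)^3}\int_{\mathcal D_\phi}W(p-k)\big(W(p-k)-W(p-k')\big)\,dk\,dk'\,dp=v_W(\phi).
\]
Finally, the sum of $q_x(K)$ over the band is $M\int_{-2}^2\ell\,q_{\lfloor N+\tau(c+w)\rfloor}(K)\,dw+O(1)$. The integrand is bounded, and so is $\ell v_W(\phi_{c+w})$. Their difference tends to zero for each $w\in(-2,2)$. Dominated convergence gives \eqref{eq:goal}.
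\end{proof}

\end{document}
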